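\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Tt}{\boldsymbol t}
\newcommand{\Ss}{\boldsymbol s}
\newcommand{\cT}{\mathcal T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\lH}{\underline H}
\newcommand{\uH}{\overline H}
\newcommand{\hlH}{\widehat{\underline H}}
\newcommand{\huH}{\widehat{\overline H}}

\title{A short proof, and a correction, of the concentration bounds for the regularity of multivariate functional data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kassi, Klutchnikoff and Patilea state exponential bounds for estimators of the two local regularity exponents of a random surface. We give a short argument based on one deviation inequality and one algebraic identity. For the smaller exponent, and for the larger one in the isotropic case, it proves their bounds for their estimators, with better rates. In the anisotropic case their statement is false, because a term of the estimator cancels identically. Once one plug-in estimate is moved to a finer scale, and two side conditions are added, the same argument gives the announced bound, again with a better rate. Examples explain why side conditions are needed.
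\end{abstract}

\section{Introduction}

In functional data analysis one observes many independent realizations of a random function, each of them through finitely many noisy measurements. Mean squared increments can then be estimated by averaging over the sample, and their decay at small scales reveals the local regularity. For surfaces, two exponents $\lH\le\uH$ may be present at the same point.

The main result of \citet[Proposition 3]{KKP}, cited below as KKP, is a pair of exponential inequalities for estimators of $\lH$ and $\uH$. Its proof, divided between an appendix and a supplement, carries tail bounds through five successive objects: the squared increments, the smaller exponent, a rescaled difference involving a random power of the scale, a log-ratio of such differences, and a threshold event.

Our contribution is a proof in which probability is used once, to control the \emph{relative} error of an empirical squared increment. The rest follows from the identity \eqref{identity} below and the mean value theorem. The identity expresses the estimator of $\uH-\lH$ through three empirical slopes, the random powers of the scale having cancelled.

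The identity also shows that the printed statement cannot be proved in full, since one of its cases is false. Precisely, we obtain the following.
\begin{itemize}
\item The bound for $\lH$ holds as stated, and so does the bound for $\uH$ when $\lH=\uH$. We prove both with better rates.
\item The bound for $\uH$ fails for \emph{every} process with $\lH<\uH$.
\item After a change of scale in one plug-in, the bound for $\uH$ holds in both cases under two side conditions. One is already used in the proof of KKP. The other enlarges a bias term by a factor arbitrarily close to $1$. In the isotropic case a constant then depends on the scale. The printed statement allows this, and we show that no estimator valid in both cases has uniform constants.
\end{itemize}
The H\"older constants and the applications studied in KKP are not considered here.

Comparing squared increments at several scales is classical, see \citet{IL}. Its use for functional data, together with Bernstein's inequality, comes from \citet{GKP22}; see also \citet{GKP21}. \citet{KW} prove concentration bounds for directional versions of the two-scale estimator, and reach the larger exponent by looking for its direction. We know of no other proof of the result of KKP. Estimating first-order and second-order parameters at different levels, as we do, is a familiar device in extreme value statistics, see \citet{GM}.

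Section \ref{sec:frame} recalls the model. Section \ref{sec:est} contains the estimators and the identity, Section \ref{sec:res} the bounds, and Section \ref{sec:ex} the examples. Proofs are collected in the Appendix. The only result they quote is Bernstein's inequality.

\section{The framework}\label{sec:frame}

The setting is that of KKP.

\subsection{Data}

Let $X$ be a second order random field on $(0,\infty)^2$, and let $\cT$ be a bounded open rectangle whose closure lies in $(0,\infty)^2$. Each of $N$ independent copies $X^{(j)}$ of $X$ is measured, possibly with noise, at $\mm$ points on average. From its measurements one builds an approximation
$$
\widetilde X^{(j)}=X^{(j)}+\xi^{(j)},
$$
for instance by interpolation or smoothing. The pairs $(X^{(j)},\xi^{(j)})$ are independent and identically distributed. No independence between $X^{(j)}$ and $\xi^{(j)}$ is required.

\subsection{The class of processes}

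Let $H_1,H_2:\cT\to(0,1)$ be continuously differentiable and bounded away from zero, and let $e_1,e_2$ be the coordinate vectors.

\begin{definition}\label{def}
We write $X\in\mathcal H^{H_1,H_2}$ if there are constants $\Delta_0,C_0,\beta>0$ and Lipschitz functions $L_k^{(i)}\ge0$, with $L_k^{(1)}+L_k^{(2)}>0$ for $k=1,2$, such that
$$
\Big|\EE\big[\{X(\Tt+he_i/2)-X(\Tt-he_i/2)\}^2\big]-\sum_{k=1,2}L_k^{(i)}(\Tt)h^{2H_k(\Tt)}\Big|
\le C_0h^{2\max_kH_k(\Tt)+\beta}
$$
for all $\Tt\in\cT$, $0<h\le\Delta_0$ and $i=1,2$.
\end{definition}

From now on $\Tt\in\cT$ is fixed and omitted from the notation. Put $\lH=\min_kH_k(\Tt)$, $\uH=\max_kH_k(\Tt)$ and $D=\uH-\lH$. The case $D=0$ is called \emph{isotropic}, and the case $D>0$ \emph{anisotropic}. Let
$$
\nabla_hf=\big(f(\Tt+he_i/2)-f(\Tt-he_i/2)\big)_{i=1,2}\in\mathbb R^2,
\qquad \gamma(h)=\EE\|\nabla_hX\|^2 .
$$
Adding the two expansions of Definition \ref{def} gives
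\begin{equation}\label{expansion}
g(h):=\gamma(h)/h^{2\lH}=K_1+K_2h^{2D}+O(h^{2D+\beta}).
\end{equation}
Here $K_1>0$, while $K_2>0$ if $D>0$ and $K_2=0$ if $D=0$.

\section{The estimation approach}\label{sec:est}

\subsection{Estimating equations for $\lH$ and $\uH$}

Define the slope at scale $h$ and its bias by
$$
S(h)=\log_4\frac{\gamma(2h)}{\gamma(h)},\qquad b(h)=S(h)-\lH=\log_4\frac{g(2h)}{g(h)} .
$$
For a small $\Delta>0$, KKP approximate $\lH$ by $S(\Delta)$, and $D$ by
$$
D^*=\log_4\frac{\alpha(2\Delta)}{\alpha(\Delta)},\qquad\text{where}\quad\alpha(h)=|g(2h)-g(h)| .
$$
The approximation errors are $r_H=|b(\Delta)|$ and $r_D=|D-D^*|$, with $r_D=\infty$ if $D^*$ is undefined. In particular, $r_D<\infty$ implies $r_H>0$. If $D>0$, then \eqref{expansion} gives $g(2h)-g(h)=K_2(4^D-1)h^{2D}\{1+O(h^\beta)\}$. Hence, at small scales,
\begin{equation}\label{bias}
b(h)\asymp h^{2D}\ \text{ and }\ r_D=O(\Delta^\beta)\quad\text{if }D>0,
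\qquad b(h)=O(h^\beta)\quad\text{if }D=0,
\end{equation}
where $\asymp$ means that the ratio of the two sides lies between two positive constants.

The empirical versions are
$$
\widehat\gamma(h)=\frac1N\sum_{j=1}^N\|\nabla_h\widetilde X^{(j)}\|^2,\qquad
\widehat S(h)=\log_4\frac{\widehat\gamma(2h)}{\widehat\gamma(h)},\qquad
\hlH=\widehat S(\Delta),
$$
with $\widehat S(h)=1$ if $\widehat\gamma(h)\widehat\gamma(2h)=0$. The function $\alpha$ involves $\lH$, which we estimate at a \emph{pilot scale} $\delta\in(0,\Delta]$:
$$
\widehat\alpha_\delta(h)=\left|\frac{\widehat\gamma(2h)}{(2h)^{2\widehat S(\delta)}}-\frac{\widehat\gamma(h)}{h^{2\widehat S(\delta)}}\right| .
$$
As in KKP, a zero value of $\widehat\alpha_\delta(h)$ is replaced by $1$. Given a threshold $\tau>0$, let
$$
\widehat D_\delta=\log_4\frac{\widehat\alpha_\delta(2\Delta)}{\widehat\alpha_\delta(\Delta)},
\qquad
\huH_\delta=\hlH+\widehat D_\delta\,\mathbf 1_{\{\widehat D_\delta\ge\tau\}} .
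$$
The estimators of KKP are $\hlH$ and $\huH_\Delta$, that is, they take $\delta=\Delta$.

\subsection{An identity}

Suppose that $\widehat\gamma$ is positive at $\Delta$, $2\Delta$ and $4\Delta$, and set
$$
\widehat x=\widehat S(\delta)-\widehat S(\Delta),\qquad
\widehat y=\widehat S(2\Delta)-\widehat S(\delta),\qquad
G=\widehat\gamma(2\Delta)/(2\Delta)^{2\widehat S(\delta)} .
$$
The term $G$ appears in both $\widehat\alpha_\delta(\Delta)$ and $\widehat\alpha_\delta(2\Delta)$. Factoring it out gives, before zeros are replaced,
\begin{equation}\label{factor}
\widehat\alpha_\delta(\Delta)=G\,|4^{\widehat x}-1|,\qquad
\widehat\alpha_\delta(2\Delta)=G\,|4^{\widehat y}-1| .
\end{equation}
The same computation applies to $\alpha$, with $x=-b(\Delta)$, $y=b(2\Delta)$ and $g(2\Delta)$ in place of $\widehat x$, $\widehat y$ and $G$. So, when the arguments are nonzero,
\begin{equation}\label{identity}
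\widehat D_\delta=\phi(\widehat y)-\phi(\widehat x),\qquad
D^*=\phi(y)-\phi(x),\qquad\text{where}\quad\phi(z)=\log_4|4^z-1| .
\end{equation}

The choice $\delta=\Delta$ gives $\widehat x=0$. Thus $\widehat\alpha_\Delta(\Delta)$ equals the default value $1$, whereas its target $\alpha(\Delta)$ tends to zero with $\Delta$. This is the reason for introducing $\delta$.

\section{Non-asymptotic results}\label{sec:res}

Let $R_p(\mm)=\sup_{\Ss\in\cT}\EE|\xi^{(j)}(\Ss)|^p$. We keep the four assumptions of KKP, in which $\mathfrak a,\mathfrak A,r,\mathfrak c,\mathfrak D,\mathfrak L,\nu$ are positive constants, $p\ge1$ is any integer and $\mm>1$.

\medskip\noindent\textbf{Assumptions.}
\begin{itemize}
\item[(H1)] The $X^{(j)}$ are independent copies of $X\in\mathcal H^{H_1,H_2}$.
\item[(H2)] $\EE|X(\Tt)-X(\Ss)|^{2p}\le\frac{p!}2\mathfrak a\mathfrak A^{p-2}\|\Tt-\Ss\|^{2p\lH}$ whenever $\|\Tt-\Ss\|<r$.
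\item[(H3)] $R_{2p}(\mm)\le\frac{p!}2\mathfrak c\mathfrak D^{p-2}\rho^{2p}$, for some $\rho=\rho(\mm)\in[0,1]$.
\item[(H4)] $R_2(\mm)\le\mathfrak L\mm^{-\nu}$.
\end{itemize}
We write
$$
\varrho(h)=\max\{h^{2\lH},\rho^2\}^{-1},\qquad
w(h)=h^{2\lH}\varrho(h),\qquad
\omega=\rho\sqrt{R_2(\mm)}\le\sqrt{\mathfrak L}\,\mm^{-\nu/2}.
$$
The function $w(h)=\min\{1,h^{2\lH}/\rho^2\}$ is non-decreasing.

Proposition 3 of KKP asserts the following. For $\Delta$ small and $\mm$ large, there are positive constants $C_1,\dots,C_5$ such that, whenever $\varepsilon,\tau\in(0,1)$ and
\begin{equation}\label{range}
\max\{|\log\Delta|\,r_H,\ r_D\}\le\varepsilon\le2\tau,
\end{equation}
one has
\begin{align}
\PP\big(|\hlH-\lH|\ge\varepsilon\big)&\le p_1,\label{lower}\\
\PP\big(|\huH_\Delta-\uH|\ge\varepsilon\big)&\le C_3(p_1+p_2+p_3).\label{upper}
\end{align}
Here, with $n=N\Delta^{4\uH+4D}\varrho(\Delta)/\log^2\Delta$,
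$$
p_1=C_1e^{-C_2N\varepsilon^2\Delta^{4\lH}\varrho(\Delta)},\qquad
p_2=e^{-C_4n\varepsilon^2}\mathbf 1_{\{D>0\}},\qquad
p_3=e^{-C_5n\tau^2}.
$$

Below, $c$ and $C$ are positive constants which may change from line to line. They, and the meaning of ``$\Delta$ small'', depend only on $\lH,\uH,K_1,K_2$, on the constants in Definition \ref{def} and (H2)--(H4), on the distance from $\Tt$ to the boundary of $\cT$, and on the number $q$ in \eqref{side}. Assumptions (H1)--(H4) are in force throughout this section.

\subsection{Concentration bounds for the original estimators}

\begin{proposition}\label{prop:lower}
Let $\Delta$ be small and $\varepsilon\in(0,1)$. If $2r_H\le\varepsilon$ and $\omega\le c\varepsilon^2\Delta^{2\lH}$, then
$$
\PP\big(|\hlH-\lH|\ge\varepsilon\big)\le6\exp\{-cN\varepsilon^2w(\Delta)\}.
$$
\end{proposition}

Under \eqref{range} we have $\varepsilon\ge2r_H>0$, so for large $\mm$ the condition on $\omega$ holds for all admissible $\varepsilon$ at once. This proves \eqref{lower}, with $\Delta^{2\lH}$ in place of $\Delta^{4\lH}$.

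\begin{proposition}\label{prop:collapse}
Let $\Delta$ be small and $\tau>0$. If $\omega\le c\Delta^{2\lH}/\log^2\Delta$, then
$$
\PP\big(\huH_\Delta\ne\hlH\big)\le12\exp\{-cNw(\Delta)/\log^2\Delta\}.
$$
\end{proposition}

If $D=0$, the two propositions bound the left side of \eqref{upper} by $p_1+12p_3$. This proves the isotropic case of \eqref{upper}, with constants free of $\Delta$ and $\mm$.

If $D>0$, they disprove \eqref{upper}. Indeed, by \eqref{bias}, the values $\varepsilon=\tau=D/2$ satisfy \eqref{range} for every small $\Delta$. Fix such a $\Delta$ and any large $\mm$, and let $N\to\infty$. With probability tending to one, $\huH_\Delta=\hlH<\lH+D/2$. The left side of \eqref{upper} therefore tends to $1$, and its right side tends to $0$.

The faulty step in KKP is the bound on the event $\overline\Omega_1$ of their Supplement. This is the event that the difference defining $\widehat\alpha_\Delta(\Delta)$ vanishes, and it occurs whenever $\widehat\gamma(\Delta)\widehat\gamma(2\Delta)>0$. Recomputing the plug-in at scale $2\Delta$ inside $\widehat\alpha(2\Delta)$ does not help, since both differences then vanish.

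\subsection{Concentration bounds with a finer pilot scale}

Fix $q\in(0,1)$, as close to $1$ as desired. We add to \eqref{range} the side conditions
\begin{equation}\label{side}
r_D\le q\varepsilon,\qquad\text{and}\qquad\tau\le D/2\ \text{ if }D>0 .
\end{equation}
The second is missing from the statement of KKP, but is used in Step 3 of their proof.

\begin{proposition}\label{prop:upper}
Let $\Delta$ be small, and let $\varepsilon,\tau\in(0,1)$ satisfy \eqref{range} and \eqref{side}. Suppose that $0<\delta\le\Delta$ and
\begin{equation}\label{pilot}
|b(\delta)|\le c\,\varepsilon r_H,\qquad\omega\le c\,\varepsilon^2r_H^2\,\delta^{2\lH}.
\end{equation}
Put $\sigma=\varepsilon$ if $D>0$, and $\sigma=\tau$ if $D=0$. Then
$$
\PP\big(|\huH_\delta-\uH|\ge\varepsilon\big)
\le6\exp\{-cN\varepsilon^2w(\Delta)\}+18\exp\{-cN\sigma^2r_H^2w(\delta)\}.
$$
\end{proposition}

The pilot scale can be chosen without any knowledge of the process.

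\begin{corollary}\label{cor}
Let $\Delta$ be small. The following holds for all $N$ and all $\varepsilon,\tau\in(0,1)$ satisfying \eqref{range} and \eqref{side}.
\begin{itemize}
\item[(i)] If $D>0$, $\delta=\Delta^2$ and $\mm\ge\Delta^{-16/\nu}$, then
$$
\PP\big(|\huH_\delta-\uH|\ge\varepsilon\big)\le24\exp\{-cN\varepsilon^2\Delta^{4\uH}\varrho(\Delta)\}.
$$
\item[(ii)] Let $D\ge0$, $\delta=\min\{\Delta^2,1/\log\mm\}$ and $\ell=\max\{1,\rho\log\mm\}^2$. If $\mm$ exceeds a bound that does not depend on $N,\varepsilon,\tau$, then $\huH_\delta$ satisfies \eqref{upper} with
$$
C_1=6,\qquad C_2=c,\qquad C_3=18,\qquad C_4=c/\ell,\qquad C_5=c\,r_H^2/\ell .
$$
\end{itemize}
\end{corollary}

Part (i) removes the factor $\Delta^{4D}/\log^2\Delta$ from the exponent of $p_2$, and needs no term $p_3$. Part (ii) covers both cases with one estimator. It uses the order of quantifiers of KKP, where the constants are chosen after $\Delta$ and $\mm$. The constant $C_5$, which matters only if $D=0$, depends on $\Delta$ through $r_H$. The factor $\ell$ is at most $\log^2\mm$, and equals $1$ when $\rho\le1/\log\mm$.

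\section{Examples}\label{sec:ex}

This section explains the restrictions in Corollary \ref{cor}. It is not needed for the results above.

Some upper bound on $\tau$ is necessary when $D>0$. A thresholded estimate of $D$ lies in $\{0\}\cup[\tau,\infty)$. If $2\varepsilon\le D$ and $\tau\ge D+2\varepsilon$, it misses $D$ by at least $2\varepsilon$, so one of the two exponents is always missed by at least $\varepsilon$.

For the other restrictions, consider completely observed sheets, so that $\rho=0$. Let $B_1,B_2$ be standard fractional Brownian motions with Hurst indices $1/4$ and $3/4$, and let $\zeta$ be a Bernoulli variable with parameter $\pi\in[0,\Delta]$, all independent. Put
$$
X_\pi(\Ss)=B_1(s_1)+B_2(s_2)+\zeta f(s_1-t_1),\qquad
f(z)=(2\Delta)^{1/4}\big(1-2|z/\Delta-1|\big)_+ .
$$

\begin{proposition}\label{prop:ex}
The process $X_\pi$ satisfies (H1)--(H4) with $(H_1,H_2)=(1/4,1/4)$, and also with $(H_1,H_2)=(1/4,3/4)$ if $\pi\le\Delta^{3/2}$. The constants in the assumptions do not depend on $\Delta$ or $\pi$. Let $\tau=1/4$, and replace $\huH_\Delta$ in \eqref{upper} by an arbitrary estimator $\check H$, which may depend on $\Delta$.
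\begin{itemize}
\item[(i)] Given $C_1,\dots,C_5>0$, for all sufficiently small $\Delta$, the bound \eqref{upper} fails for one of these models, some $N$, and some $\varepsilon$ satisfying \eqref{range} and \eqref{side}.
\item[(ii)] If $q=1$ is allowed in \eqref{side}, then for every small $\Delta$ such a failure occurs even when the constants may depend on $\Delta$ and on the model.
\end{itemize}
\end{proposition}

\appendix
\section{Proofs}

We use Bernstein's inequality in the following form \citep[Theorem 2.10 and Corollary 2.11]{BLM}. If $U_1,\dots,U_N$ are independent and $\EE|U_j|^p\le\frac{p!}2vA^{p-2}$ for all integers $p\ge2$, then their average satisfies
$$
\PP\big(|\overline U-\EE\overline U|\ge z\big)\le2\exp\{-Nz^2/(2v+2Az)\},\qquad z>0.
$$

For $0<u\le1$, consider the event
$$
E(h,u)=\Big\{\big|\sqrt{\widehat\gamma(k)/\gamma(k)}-1\big|\le u/4\ \text{ for }k=h\text{ and }k=2h\Big\}.
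$$
On this event $\widehat\gamma(h)$ and $\widehat\gamma(2h)$ are positive. Since $|\log(1+z)|\le u/3$ for $|z|\le u/4$,
\begin{equation}\label{slope}
|\widehat S(h)-S(h)|\le\frac{2u}{3\log2}<u\qquad\text{on }E(h,u).
\end{equation}

\begin{lemma}\label{lem}
If $h$ is small, $0<u\le1$ and $\omega\le cu^2h^{2\lH}$, then $E(h,u)$ has probability at least $1-6\exp\{-cNu^2w(h)\}$.
\end{lemma}

\begin{proof}
Let $U_j=\|\nabla_hX^{(j)}\|^2/\gamma(h)$ and $V_j=\|\nabla_h\xi^{(j)}\|^2$. The triangle inequality in $\mathbb R^{2N}$ and the inequality $|\sqrt z-1|\le|z-1|$ give
$$
\big|\sqrt{\widehat\gamma(h)/\gamma(h)}-1\big|\le|\overline U-1|+\sqrt{\overline V/\gamma(h)} .
$$
We show that each term on the right is unlikely to exceed $u/8$. By \eqref{expansion}, $\gamma(h)\ge ch^{2\lH}$. Minkowski's inequality, (H2) and (H3) then give a constant $A$ such that, for all $p\ge1$,
$$
\EE U_j^p\le p!A^p,\qquad\EE V_j^p\le16^pR_{2p}(\mm)\le p!(A\rho^2)^p .
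$$
As $\EE U_j=1$, Bernstein's inequality yields $\PP(|\overline U-1|>u/8)\le2e^{-cNu^2}$.

If $\rho=0$, then $\overline V=0$ almost surely. Otherwise, by the Cauchy--Schwarz inequality and $(2p-1)!\le4^p(p!)^2$,
$$
\EE V_j^p\le(\EE V_j)^{1/2}(\EE V_j^{2p-1})^{1/2}\le C\omega\,p!\,(2A\rho^2)^{p-1}.
$$
Summing the exponential series with $\lambda=1/(4A\rho^2)$ gives $\EE e^{\lambda V_j}\le1+2C\lambda\omega$. Let $z=u^2\gamma(h)/64$. The condition on $\omega$ ensures that $2C\omega\le z/2$, so by Markov's inequality
$$
\PP(\overline V>z)\le e^{-N\lambda(z-2C\omega)}\le e^{-N\lambda z/2}\le\exp\{-cNu^2h^{2\lH}/\rho^2\}.
$$
The two probabilities add up to at most $3e^{-cNu^2w(h)}$. The same argument applies at scale $2h$, and $w(2h)\ge w(h)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
On $E(\Delta,\varepsilon/2)$, \eqref{slope} gives $|\hlH-\lH|<\varepsilon/2+r_H\le\varepsilon$. Apply Lemma \ref{lem}.
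\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:collapse}]
Take $\delta=\Delta$ and $u=1/|\log\Delta|$. By \eqref{bias}, $|b(\Delta)|$ and $|b(2\Delta)|$ are at most $u$ for small $\Delta$. On $E(\Delta,u)\cap E(2\Delta,u)$, both $\widehat S(\Delta)$ and $\widehat S(2\Delta)$ are then within $2u$ of $\lH$. Hence
$$
|\widehat y|\le4u,\qquad G\le2g(2\Delta)(2\Delta)^{-4u}\le2e^4g(2\Delta)\le C .
$$
So $G|4^{\widehat y}-1|\le1$ for small $\Delta$, and \eqref{factor} gives $\widehat\alpha_\Delta(2\Delta)\le1=\widehat\alpha_\Delta(\Delta)$. Thus $\widehat D_\Delta\le0<\tau$ and $\huH_\Delta=\hlH$. Apply Lemma \ref{lem}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $\eta=(1-q)/3$ if $D=0$, and $\eta=\min\{(1-q)/3,D/4\}$ if $D>0$. Put $u=\eta\sigma r_H/256$ and work on the event
$$
E(\Delta,\eta\varepsilon/2)\cap E(\delta,u)\cap E(\Delta,u)\cap E(2\Delta,u).
$$
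Since $\sigma\ge\varepsilon/2$, condition \eqref{pilot} gives $|b(\delta)|\le u$ and allows us to apply Lemma \ref{lem} to all four events. As $w$ is non-decreasing, the probability that one of them fails is at most the announced bound. It remains to show that $|\huH_\delta-\uH|<\varepsilon$ when they all hold.

For small $\Delta$, \eqref{range} gives $r_H\le\eta\varepsilon/2$. By \eqref{slope},
$$
|\hlH-\lH|<\eta\varepsilon,\qquad
\max\{|\widehat x-x|,|\widehat y-y|\}\le2u+|b(\delta)|\le3u\le r_H/32 .
$$
By convexity, $\frac34|z|\le|4^z-1|\le3|z|$ for $|z|\le1$. For small $\Delta$ we have $|x|,|y|\le1/2$. Moreover $|x|=r_H$, and $D^*\ge-r_D>-1$, so \eqref{identity} implies $|y|\ge r_H/16$. On the segments joining $x$ to $\widehat x$ and $y$ to $\widehat y$, we therefore have $r_H/32\le|z|\le1$, and
$$
|\phi'(z)|=|1-4^{-z}|^{-1}\le128/(3r_H).
$$
The identity \eqref{identity} and the mean value theorem give $|\widehat D_\delta-D^*|\le256u/r_H=\eta\sigma$. Hence
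$$
|\widehat D_\delta-D|\le r_D+\eta\sigma\le q\varepsilon+\eta\sigma .
$$

If $D>0$, then $r_D\le D/4$ for small $\Delta$, by \eqref{bias}. So $\widehat D_\delta\ge D/2\ge\tau$, and $|\huH_\delta-\uH|<(q+2\eta)\varepsilon\le\varepsilon$.

If $D=0$ and $\widehat D_\delta<\tau$, then $|\huH_\delta-\uH|=|\hlH-\lH|<\varepsilon$. If $D=0$ and $\widehat D_\delta\ge\tau$, then $\tau\le q\varepsilon+\eta\tau$. So $\sigma=\tau\le2\varepsilon$, and $|\huH_\delta-\uH|<(q+3\eta)\varepsilon=\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Note that $w(\Delta)\ge w(\Delta^2)=\Delta^{4\lH}\varrho(\Delta^2)\ge\Delta^{4\lH}\varrho(\Delta)$.

(i) By \eqref{bias} and \eqref{range}, $r_H\asymp\Delta^{2D}$ and
$$
|b(\Delta^2)|\le Cr_H^2\le C\varepsilon r_H/|\log\Delta| .
$$
Also $\varepsilon^2r_H^2\delta^{2\lH}\ge c\Delta^{8D+4\lH}$, while $\omega\le\sqrt{\mathfrak L}\Delta^8$ and $8D+4\lH<8$. Thus \eqref{pilot} holds for small $\Delta$. In Proposition \ref{prop:upper}, both $w(\Delta)$ and $r_H^2w(\Delta^2)$ are at least $c\Delta^{4\uH}\varrho(\Delta)$.

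(ii) Fix $\Delta$. Every admissible $\varepsilon$ satisfies $\varepsilon\ge r_H>0$. As $\mm\to\infty$, we have $b(\delta)\to0$ and $\omega/\delta^{2\lH}\to0$. So for large $\mm$, \eqref{pilot} holds for all admissible $\varepsilon$. Either $\delta=\Delta^2$, or $\delta=1/\log\mm$ and $w(\delta)\ge1/\ell$. In both cases $w(\delta)\ge\Delta^{4\lH}\varrho(\Delta)/\ell$. The first term in Proposition \ref{prop:upper} is at most $p_1$. The second is at most $18p_2$ if $D>0$, and at most $18p_3$ if $D=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
An increment of $f$ over a distance $h$ has square at most $C\Delta^{1/2}\min\{1,h^2/\Delta^2\}\le Ch^{1/2}$. With the Gaussian moments, this gives (H2). The mean squared increments of $B_1(s_1)+B_2(s_2)$ along $e_1$ and $e_2$ are $h^{1/2}$ and $h^{3/2}$. The term $\zeta f$ adds at most $C\pi\Delta^{1/2}\min\{1,h^2/\Delta^2\}$ to the first. This is at most $Ch^{3/2}$, and at most $Ch^2$ if $\pi\le\Delta^{3/2}$. So Definition \ref{def} holds for the isotropic pair with $\beta=1$, and in the latter case also for the anisotropic pair with $\beta=1/2$. Conditions (H3) and (H4) are trivial.

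At $\Tt$ we have $g(\Delta)=1+\Delta$, $g(2\Delta)=1+2\Delta+\pi$ and $g(4\Delta)=1+4\Delta$. Hence
$$
r_H\le2\Delta,\qquad D^*=\log_4\frac{2\Delta-\pi}{\Delta+\pi}.
$$
Write $\PP_\pi$ for the law of a sample from $X_\pi$.

(i) We have $r_D=0$ both for the anisotropic model with $\pi=0$ and for the isotropic model with $\pi=\Delta/2$. So $\varepsilon=1/4$ is admissible in both. If \eqref{upper} holds for the first, then $\PP_0(\check H>1/2)\to1$ as $N\to\infty$. Restricting to the event that all $N$ Bernoulli variables vanish, we get, for large $N$,
$$
\PP_{\Delta/2}(\check H>1/2)\ge(1-\Delta/2)^N\,\PP_0(\check H>1/2)\ge e^{-N\Delta}/2 .
$$
For the second model, \eqref{upper} would bound this probability by $C'\exp\{-c'N\Delta^{1/2}/\log^2\Delta\}$, with $c',C'$ depending only on $C_1,\dots,C_5$. This is impossible once $\Delta^{1/2}\log^2\Delta<c'$.

(ii) Take $\pi=\Delta^{3/2}$, so that $D^*=1/2-d$ with $d\asymp\Delta^{1/2}$. When $q=1$, the value $\varepsilon=d$ is admissible for the anisotropic pair, and $\varepsilon=1/2-d$ for the isotropic pair. Under the same law $\PP_\pi$, the disjoint events $\{\check H>3/4-d\}$ and $\{\check H<3/4-d\}$ would then both have probability tending to one.
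\end{proof}

\end{document}
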